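# Flat Directions Near the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** In four-dimensional extended supergravity, the couplings of the scalars to the vector fields are encoded in a symplectic matrix $\mathcal M$. At the horizon of an extremal black hole this matrix is known to equal a universal covariant $M_+(\mathcal Q)$ of the charges, provided that the quartic invariant $I_4$ is positive, there are no flat directions, and the duality group is simple and non-degenerate of type $E_7$.

We remove all three restrictions. For every symmetric extended supergravity and every charge with $I_4\neq0$, we express the horizon matrix, flat directions included, through $\mathcal Q$ and the value $\mathcal M_\infty$ at spatial infinity. For $I_4>0$ it is $\mathcal M_\infty|\mathcal M_\infty^{-1}M_+|$, where $|\cdot|$ is the matrix absolute value. For $I_4<0$ this is multiplied by an explicit duality transformation, which contains one parameter fixed by a monotone equation.

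On the lightlike small orbit, the rescaled matrix tends to a rank-one covariant of the charges.

## 1 Introduction

In an ungauged four-dimensional supergravity with symmetric scalar manifold $G/H$, the scalars enter the vector sector through a symmetric, symplectic, negative-definite matrix $\mathcal M$. In an extremal black hole with charges $\mathcal Q$, they run from arbitrary values at infinity to a critical point of $V_{BH}=-\frac12\mathcal Q^T\mathcal M\mathcal Q$ at the horizon [2]. On many charge orbits the critical points are not isolated. They form a moduli space of flat directions [3, 4], for example $E_{6(2)}/(SU(6)\times SU(2))$ and $E_{6(6)}/USp(8)$ in the maximal theory.

Ferrara, Marrani, Orazi and Trigiante [1] looked for a duality-covariant expression of the horizon value $\mathcal M^H$. They constructed the matrix

$$
M_{+|MN}=|I_4|^{-3/2}\left(-8K_MK_N+6I_4K_{MN}-I_4\,\mathcal Q_M\mathcal Q_N\right),\tag{1.1}
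$$

where $K_{MN}$, $K_M$ and $I_4$ are the contractions of the invariant tensor $K_{MNPQ}$ with two, three and four charges. They obtained $\mathcal M^H=M_+$ for $I_4>0$, without flat directions, and for $G$ simple and non-degenerate of type $E_7$ (see also [5]). On the other regular orbits they found $\mathcal M^H=M_+\mathcal A$, with an involution $\mathcal A$ that was left undetermined. They also left open the semisimple and degenerate groups, and the small orbits.

When there are flat directions, $\mathcal M^H$ depends on the asymptotic value $\mathcal M_\infty$ as well as on $\mathcal Q$. We determine this dependence. The matrix $\mathcal R=\mathcal M_\infty^{-1}M_+$ is self-adjoint for the positive form $-\mathcal M_\infty$, so it has an absolute value $|\mathcal R|=\sqrt{\mathcal R^2}$ and a sign $\operatorname{sgn}\mathcal R=|\mathcal R|^{-1}\mathcal R$. Our main result is that, for all $I_4\ne0$ and all $\mathcal M_\infty$,

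$$
\boxed{\ \mathcal M^H=\mathcal M_\infty\,|\mathcal R|\,e^{-\Delta},\qquad \mathcal A=(\operatorname{sgn}\mathcal R)\,e^{-\Delta}.\ }\tag{1.2}
$$

For $I_4>0$ one has $\Delta=0$. For $I_4<0$,

$$
\Delta=\operatorname{arcsinh}\!\Big(\mu\,\operatorname{sech}\big(\tfrac12\operatorname{ad}\log|\mathcal R|\big)\Big)\,\hat t ,\tag{1.3}
$$

where $\hat t$ is the normalized moment map of $\mathcal Q$, defined in Sect. 2. The real number $\mu$ is the unique solution of

$$
\Delta\mathcal Q=u(\mathcal M_\infty)\,\tilde{\mathcal Q},\qquad 
u(\mathcal M):=\frac12\log\frac{(\mathcal Q+\tilde{\mathcal Q})^T\mathcal M(\mathcal Q+\tilde{\mathcal Q})}{(\mathcal Q-\tilde{\mathcal Q})^T\mathcal M(\mathcal Q-\tilde{\mathcal Q})},\tag{1.4}
$$

where $\tilde{\mathcal Q}$ is the Freudenthal dual of $\mathcal Q$ [6]. This is a single scalar equation, monotone in $\mu$. The formulas hold in all $\mathcal N\geq3$ theories and all symmetric $\mathcal N=2$ theories.

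Several ingredients are known. For $I_4>0$ the flow lies in an $\mathcal N=2$ truncation with constant hypermultiplets [7], where it is given by harmonic functions [8]. For $I_4<0$, seed solutions of the $STU$ model were found in [9, 10]. Their extension to general data was expressed through a non-standard diagonalization problem in [11], and through an auxiliary very small vector, fixed by $n_V$ real equations, in [12]. In the D0–D6 frame of the $STU$ model, our condition (1.4) becomes the constraint of Gimon, Larsen and Simón, Eqs. (4.1)–(4.2) of [13]. What we add is the covariant solution (1.2)–(1.4) for the horizon matrix, which requires no choice of truncation, duality frame or auxiliary vector.

The paper is organized as follows. Sect. 2 fixes the class of theories and describes $M_+$ through the moment map. In Sect. 3 we put the attractor equations in matrix form, derive (1.2) for both signs of $I_4$, and treat the lightlike orbit. Sect. 4 summarizes the results. Appendices A, B and C contain the algebraic identities, the reduction to the $STU$ model, and the verification of the radial flows.

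## 2 Extremal Black Holes and the Moment Map of the Charges

We use the conventions of [1] and write $\langle x,y\rangle=x^T\mathbb Cy$ for the symplectic form on the charge representation $\mathbf R_{\mathcal Q}$. The connected group $G\subset Sp(2n,\mathbb R)$ is closed under transposition. Its algebra splits as $\mathfrak g=\mathfrak h\oplus\mathfrak p$ into antisymmetric and symmetric matrices, and $G/H=\{-e^Y:Y\in\mathfrak p\}$.

Dualities act by $\mathcal Q\to g\mathcal Q$ and $\mathcal M\to g^{-T}\mathcal Mg^{-1}$. Any point can thus be brought to $-\mathbb I$, and we call this the *frame* of that point. Conjugation by $\mathcal S=\mathbb C\mathcal M$ is the Cartan involution at $\mathcal M$.

The scalar metric comes from a non-degenerate form $B$ on $\mathfrak g$, invariant under $G$ and under transposition, and positive on $\mathfrak p$. It defines a symmetric map $T$ with values in $\mathfrak g$, covariant under $G$ and under $\mathcal S$:

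$$
B(Y,T(x,y))=\langle Yx,y\rangle\qquad\text{for all }Y\in\mathfrak g.\tag{2.1}
$$

The only property of supergravity that we need is

$$
T(x,y)z-T(x,z)y=\tfrac12\langle x,y\rangle z-\tfrac12\langle x,z\rangle y-\langle y,z\rangle x.\tag{2.2}
$$

This is the Jacobi identity of the three-dimensional duality algebra $\mathfrak{sl}_2\oplus\mathfrak g\oplus(\mathbf 2,\mathbf R_{\mathcal Q})$, with $B$ a multiple of its Killing form [14, 15]. It therefore holds in all symmetric extended supergravities, provided that compact factors such as the $U(1)$ in $U(1,n)$ are kept in $G$. Hypermultiplets of $\mathcal N=2$ theories decouple and are omitted. Eq. (2.2) is equivalent to the total symmetry of the $K$-tensor,

$$
6K(x,y,z,w)=\langle w,T(x,y)z\rangle-\tfrac12\langle x,z\rangle\langle y,w\rangle-\tfrac12\langle y,z\rangle\langle x,w\rangle .\tag{2.3}
$$

Static spherical solutions with warp factor $U$ and radial coordinate $\tau=-1/r$ follow from

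$$
\mathcal L=\dot U^2+\tfrac18B(\mathcal J,\mathcal J)+e^{2U}V_{BH},\qquad \mathcal J=\mathcal M^{-1}\dot{\mathcal M}.\tag{2.4}
$$

For instance, in the $STU$ model $B$ is the $2\times2$ trace on each $\mathfrak{sl}_2$. A variation $\delta\mathcal M=\mathcal MY$ gives $\delta V_{BH}=\frac12B(Y,T(\mathcal Q,\mathcal S\mathcal Q))$, so the equations of motion are

$$
\ddot U=e^{2U}V_{BH},\qquad \dot{\mathcal J}=2e^{2U}\,T(\mathcal Q,\mathcal S\mathcal Q).\tag{2.5}
$$

We call a solution on $\tau\le0$ *extremal* if $U(0)=0$ and $\dot U,\mathcal J\to0$ as $\tau\to-\infty$, where $\mathcal J$ is measured with $B$. Every regular extremal black hole has this property, by the constraint $\dot U^2+\frac18B(\mathcal J,\mathcal J)=e^{2U}V_{BH}$.

**Uniqueness.** There is at most one extremal solution with given $\mathcal Q$ and $\mathcal M(0)=\mathcal M_\infty$. This follows from the standard distance argument for non-positively curved targets [16].

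Along a geodesic of $\mathbb R\times G/H$, the potential $e^{2U}V_{BH}$ is a sum of exponentials with non-negative coefficients, hence convex. Let $d(\tau)$ be the distance between two solutions. Where $d\neq0$, its second derivative has two terms. One is the Hessian of the distance function, which is non-negative by the sign of the curvature. The other is proportional to the increase in slope of the potential along the connecting geodesic, which is also non-negative. So $d$ is convex. Since $d(0)=0$ and $d=o(|\tau|)$, it vanishes identically.

**The moment map.** For $I_4\neq0$, put $I_4=\epsilon s^2$ with $s>0$ and $\epsilon=\pm1$, and define

$$
t=T(\mathcal Q,\mathcal Q),\qquad \hat t=t/s,\qquad \tilde{\mathcal Q}=\mathbb C\,\frac{\partial s}{\partial\mathcal Q}=-\frac\epsilon3\,\hat t\,\mathcal Q .\tag{2.6}
$$

Let $D=t/\lambda$, where $\lambda=s$ for $\epsilon=-1$, and $\lambda=is$ for $\epsilon=+1$, in which case we complexify. The following facts are essentially known [15], and are derived in Appendix A. The element $D$ has eigenvalues $3,1,-1,-3$ on the charges and $2,0,-2$ on $\mathfrak g$:

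$$
\mathbf R_{\mathcal Q}=\operatorname{span}(P_+)\oplus W_1\oplus W_{-1}\oplus\operatorname{span}(P_-),\qquad \mathfrak g=\mathfrak g^{(2)}\oplus\mathfrak g^{(0)}\oplus\mathfrak g^{(-2)} .\tag{2.7}
$$

The extreme eigenvectors satisfy

$$
\mathcal Q=P_++P_-,\quad\langle P_+,P_-\rangle=\lambda,\quad T(P_+,P_-)=\tfrac\lambda2D,\quad T(P_\pm,P_\pm)=T(P_\pm,W_{\pm1})=0 .\tag{2.8}
$$

There are mutually inverse bijections between $\mathfrak g^{(\pm2)}$ and $W_{\mp1}$,

$$
Y\mapsto YP_\mp,\qquad w\mapsto\mp\lambda^{-1}T(P_\pm,w).\tag{2.9}
$$

Finally, on the four summands of $\mathbf R_{\mathcal Q}$,

$$
S_+:=\mathbb CM_+=\frac{\epsilon\lambda}{s}\operatorname{diag}(1,-1,1,-1).\tag{2.10}
$$

Thus $S_+$ is an odd polynomial in $t$, with $S_+^2=-\epsilon$ and $S_+\mathcal Q=-\tilde{\mathcal Q}$. Conjugation by $S_+$ is an involution $\iota$ of $\mathfrak g$ that preserves $B$. It equals $+1$ on $\mathfrak g^{(0)}$ and $-1$ on $\mathfrak g^-:=\mathfrak g^{(2)}\oplus\mathfrak g^{(-2)}$.

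## 3 The $M_+$-Matrix and $\mathcal M^H$ *with* Flat Directions

### 3.1 The Attractor Equations in Matrix Form

A point $\mathcal M$ is an attractor, that is, a critical point of $V_{BH}$, exactly when $T(\mathcal Q,\mathcal S\mathcal Q)=0$. For $y=\alpha P_++\beta P_-+w_1+w_{-1}$, Eq. (2.8) gives

$$
T(\mathcal Q,y)=\tfrac\lambda2(\alpha+\beta)D+T(P_+,w_{-1})+T(P_-,w_1).
$$

The three terms have different degrees. By (2.9), $\mathcal M$ is therefore an attractor if and only if $\mathcal S\mathcal Q=-c\,\tilde{\mathcal Q}$ for some $c$. In that case $V_{BH}=cs$, so $c>0$. Moreover $\mathcal St\mathcal S^{-1}=c^2T(\tilde{\mathcal Q},\tilde{\mathcal Q})=\epsilon c^2t$, and comparing spectra gives $c=1$.

Next we show that

$$
(\mathcal M^{-1}M_+)^2=\mathbb I\iff \mathcal SS_+=\epsilon S_+\mathcal S\iff \mathcal St\mathcal S^{-1}=\epsilon\,t .\tag{3.1}
$$

The first equivalence follows from $\mathcal S^2=-1$ and $S_+^2=-\epsilon$. The third condition implies the second because $S_+$ is an odd polynomial in $t$.

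Conversely, assume the second condition. Then the Cartan involution commutes with $\iota$, so it maps $t$ into $\mathfrak g^{(0)}$. In the frame of $\mathcal M$ this says $[t,t^T]=0$. A normal matrix with imaginary spectrum is antisymmetric, and one with real spectrum is symmetric. Hence $t^T=-\epsilon t$, which is the third condition.

Let $\mathcal F\subset G/H$ be the set of solutions of (3.1). It contains all attractors. It is non-empty, because a semisimple element with imaginary or real spectrum is conjugate into $\mathfrak h$ or $\mathfrak p$ respectively [17].

For $\epsilon=+1$ and $\mathcal M\in\mathcal F$, the matrix $\mathcal S$ commutes with $t$. So $\mathcal SP_+=\pm iP_+$, and $\mathcal S\mathcal Q$ is proportional to $\tilde{\mathcal Q}$. For $\epsilon=-1$ it anticommutes with $t$, and positivity of $-\mathcal M$ gives

$$
\mathcal SP_+=e^{u}P_-,\qquad\mathcal SP_-=-e^{-u}P_+,\qquad u=u(\mathcal M).\tag{3.2}
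$$

We conclude that *the attractors are the points of $\mathcal F$ if $I_4>0$, and the points of $\mathcal F$ with $u=0$ if $I_4<0$.*

Eq. (3.1) can be solved explicitly. Since $\mathcal M$ is symplectic,

$$
M_+\mathcal M^{-1}M_+=S_+^T\mathcal MS_+ .
$$

In the frame of a point of $\mathcal F$, the matrix $S_+$ is normal with unimodular eigenvalues, hence orthogonal. The map $\mathcal M\mapsto M_+\mathcal M^{-1}M_+$ then reads $-e^Y\mapsto-e^{\iota Y}$. It is an isometric involution of $G/H$ with fixed set $\mathcal F$.

The image of $\mathcal M_\infty$ is $\mathcal M_\infty\mathcal R^2$. The midpoint of the geodesic joining the two is their matrix geometric mean [18],

$$
\mathcal M_*=\mathcal M_\infty|\mathcal R| .\tag{3.3}
$$

It lies in $\mathcal F$, and by the triangle inequality it is the point of $\mathcal F$ nearest to $\mathcal M_\infty$. In the frame of $\mathcal M_*$,

$$
\mathcal M_\infty=-e^X,\qquad X=-\log|\mathcal R|\in\mathfrak p\cap\mathfrak g^- .\tag{3.4}
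$$

The involution

$$
\mathcal A_*:=\operatorname{sgn}\mathcal R=\mathcal M_*^{-1}M_+=\mathcal S_*^{-1}S_+\tag{3.5}
$$

commutes with $X$ and preserves both forms $\mathcal M_*$ and $\mathcal M_\infty$. It acts on $\mathfrak g$ as the product of $\iota$ and the Cartan involution at $\mathcal M_*$.

### 3.2 The $I_4>0$ Case

The extremal solution exists and tends to an attractor, as shown in Appendix C.1. Its end point can be read off from symmetry.

Both $S_+$ and $\mathcal S_*$ are symplectic and send $\mathcal Q$ to $-\tilde{\mathcal Q}$. Hence $\mathcal A_*$ is a symmetry of (2.4) that fixes $\mathcal Q$. It also fixes $\mathcal M_\infty$, so by uniqueness it fixes the whole solution. Writing $\mathcal M(\tau)=-e^{Y(\tau)}$ in the frame of $\mathcal M_*$, this means $\iota Y=-Y$. At the horizon $\mathcal M\in\mathcal F$, which means $\iota Y=Y$. Therefore $Y$ vanishes there, and

$$
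\mathcal M^H=\mathcal M_\infty\big|\mathcal M_\infty^{-1}M_+\big|,\qquad \mathcal A=\operatorname{sgn}\big(\mathcal M_\infty^{-1}M_+\big).\tag{3.6}
$$

The flow thus realizes the nearest-point projection onto the moduli space of attractors.

We can also say exactly when $\mathcal M^H=M_+$. The involution $\mathcal A$ fixes $\mathcal Q$ and $\tilde{\mathcal Q}$. By (2.9), the symplectic complement of these two vectors is $\mathfrak g^-\mathcal Q$. In the horizon frame, $\mathcal A$ equals $+1$ on $(\mathfrak p\cap\mathfrak g^-)\mathcal Q$ and $-1$ on $(\mathfrak h\cap\mathfrak g^-)\mathcal Q$. So $M_+$ has $\dim(\mathfrak h\cap\mathfrak g^-)$ positive eigenvalues, and

$$
\mathcal M^H=M_+\iff[t,\mathfrak h]=0 .\tag{3.7}
$$

At a BPS attractor of an $\mathcal N=2$ theory, $\mathcal Q$ and $\tilde{\mathcal Q}$ span the graviphoton plane. This plane is $H$-invariant, so (3.7) holds. This proves the formula of [1] for the series $SL(2,\mathbb R)\times SO(2,n)$ and $U(1,n)$ as well.

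Absence of flat directions is not sufficient in general. Pure $\mathcal N=4$ supergravity has none, but there $\dim(\mathfrak h\cap\mathfrak g^-)=8$.

### 3.3 The $I_4<0$ Case

Now $\hat t=D$, and the vectors $P_\pm=\frac12(\mathcal Q\pm\tilde{\mathcal Q})$ are real. By (2.10) and (3.2), $\mathcal A_*P_+=e^uP_-$ with $u=u(\mathcal M_*)$. Since $\mathcal A_*$ preserves $\mathcal M_\infty$, we also have $u=u(\mathcal M_\infty)$. Unless $u=0$, the point $\mathcal M_*$ is not an attractor, and a further displacement inside $\mathcal F$ is needed.

Appendix B shows that, in the frame of $\mathcal M_*$, the problem reduces to the $STU$ model. There $\mathcal M=-m_1\otimes m_2\otimes m_3$ with unimodular positive $2\times 2$ matrices $m_i$, and the data are

$$
D=\sum_i\sigma_3^{(i)},\qquad X=\sum_i\rho_i\sigma_1^{(i)},\qquad \mathcal Q=\sqrt s\,\big(e^{u/2}e_{+++}+e^{-u/2}e_{---}\big).\tag{3.8}
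$$

Here $\sigma_1,\sigma_3$ are Pauli matrices, and $e_\pm$ are the unit eigenvectors of $\sigma_3$. Since $(\operatorname{ad}X)^2\sigma_3^{(i)}=4\rho_i^2\sigma_3^{(i)}$, Eqs. (1.3) and (1.4) become

$$
\Delta=\sum_i\delta_i\sigma_3^{(i)},\qquad\cosh\rho_i\,\sinh\delta_i=\mu,\qquad\delta_1+\delta_2+\delta_3=u .\tag{3.9}
$$

The sum of the $\delta_i$ increases strictly from $-\infty$ to $+\infty$ with $\mu$. Hence $\mu$ exists and is unique.

Apply the duality $e^{-\Delta/2}$, and pass to the basis $f_\pm=(e_+\pm e_-)/\sqrt2$ in each factor. The data become

$$
\mathcal Q=\sqrt{\tfrac s2}\,(f_{+++}+f_{+--}+f_{-+-}+f_{--+}),\qquad m_i(0)=\begin{pmatrix}a_i&\mu\\ \mu&b_i\end{pmatrix},\tag{3.10}
$$

where $a_i,b_i=\cosh\rho_i\cosh\delta_i\pm\sinh\rho_i$ and $a_ib_i=1+\mu^2$. By (3.9) the three off-diagonal entries coincide, which is the form required by the seed solution of [9, 10]:

$$
e^{-4U}=L_0L_1L_2L_3-\mu^2,\qquad m_i=e^{2U}\begin{pmatrix}L_jL_k&\mu\\ \mu&L_0L_i\end{pmatrix},\qquad L_I=\ell_I-\sqrt s\,\tau .\tag{3.11}
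$$

Here $\{i,j,k\}=\{1,2,3\}$. The initial conditions are met by

$$
\ell_i=\frac{\sqrt{a_1a_2a_3}}{a_i},\qquad\ell_0=\frac{1+\mu^2}{\sqrt{a_1a_2a_3}} .
$$

We check (3.11) in our conventions in Appendix C.2. It is regular for all $\tau\le0$ and extremal, so it is the unique solution. At the horizon $m_i\to\mathbb I$. Undoing the duality gives $\mathcal M^H=\mathcal M_*e^{-\Delta}$, which is (1.2).

The reduction is needed only for the proof. In a basis of eigenvectors of $\mathcal R$, with eigenvalues $r_M$, Eq. (1.3) reads

$$
\Delta^M{}_N=\operatorname{arcsinh}\!\left(\frac{2\mu\sqrt{|r_Mr_N|}}{|r_M|+|r_N|}\right)\hat t^{\,M}{}_N\qquad\text{(no sum)}.\tag{3.12}
$$

In the $T^3$ model the three $\rho_i$ are equal, so $\Delta=u\hat t/3$. There are no flat directions, and we may take $\mathcal M_\infty=-\mathbb I$:

$$
\mathcal M^H=-\sqrt{M_+^2}\;e^{-u\hat t/3},\qquad e^u=\frac{|\mathcal Q+\tilde{\mathcal Q}|}{|\mathcal Q-\tilde{\mathcal Q}|}.\tag{3.13}
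$$

This determines the purely charge-dependent involution left implicit in [1] for this model.

### 3.4 Extension to the Lightlike Orbit

Let $I_4(\mathcal Q)=0$ and $K_M\neq0$. Since $K_M$ is proportional to the gradient of $I_4$, the vector $\mathcal Q$ is a limit of charges with $I_4>0$. For these charges, at fixed $\mathcal M_\infty$, Appendix C.1 gives

$$
e^{-4U}=I_4(\mathcal H)\geq1,\qquad \mathcal M=M_+(\mathcal H)\,\mathcal A,\qquad\mathcal H=\mathcal H_0-\tau\mathcal Q .\tag{3.14}
$$

The constants range over a compact set, because $-\frac12\mathcal H_0^T\mathcal M_\infty\mathcal H_0=1$ and $\mathcal A$ preserves $\mathcal M_\infty$. A convergent subsequence yields a solution of the form (3.14) for the lightlike charge.

Since $I_4(\mathcal H)$ is a polynomial in $\tau$, both $\dot U$ and $\ddot U$ tend to zero. By the constraint, so does $\mathcal J$. The limit is therefore the unique extremal solution.

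By (1.1), $I_4^{3/2}M_+$ is a homogeneous sextic polynomial, equal to $-8K_MK_N$ where $I_4=0$. The involution $\mathcal A$ fixes $K_M$, because it fixes $\mathcal Q$ and the $K$-tensor. Hence

$$
\lim_{\tau\to-\infty}\tau^{-6}e^{-6U}\mathcal M_{MN}=-8K_MK_N .\tag{3.15}
$$

On regular orbits the same limit equals $|I_4|^{3/2}\mathcal M^H$. On the lightlike orbit it has rank one and is independent of the asymptotic moduli.

## 4 General Discussion and Summary of Results

The matrix $M_+$ determines the near-horizon scalars on every regular orbit, including those where it is indefinite or anti-symplectic. In any theory obeying (2.2) and (2.4), we have shown the following.

1. The attractor equations are equivalent to $(\mathcal M^{-1}M_+)^2=\mathbb I$, supplemented by $u(\mathcal M)=0$ when $I_4<0$.
2. For each $\mathcal M_\infty$, the unique extremal solution ends at the point (1.2). Every attractor arises in this way, since it is the end point of its own double-extremal solution.
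3. The identification $\mathcal M^H=M_+$ holds exactly when $I_4>0$ and the moment map is central in the isotropy algebra of the attractor.
4. On the lightlike orbit, the rescaled matrix has the universal limit (3.15).

Computing $\mathcal M^H$ thus requires diagonalizing one $2n\times2n$ matrix and, for $I_4<0$, solving one monotone equation. This does not depend on the number of flat directions, which is 40 or 42 in the maximal theory.

On the critical and doubly critical orbits $K_M$ vanishes, and we have not determined the leading term that replaces (3.15). Rotating solutions and non-symmetric scalar manifolds are also outside our analysis.

## Appendix A. The Spectrum of the Moment Map

We use (2.2) and the covariance relation $[Y,T(x,y)]=T(Yx,y)+T(x,Yy)$.

Taking $Y=t$ and $x=y=\mathcal Q$ gives $T(\mathcal Q,t\mathcal Q)=0$. By (2.3), $\langle\mathcal Q,t\mathcal Q\rangle=6I_4$. Then (2.2) for $(\mathcal Q,\mathcal Q,t\mathcal Q)$ gives $t^2\mathcal Q=-9I_4\mathcal Q$. So the vectors $P_\pm=\frac12(\mathcal Q\pm\frac13D\mathcal Q)$ have $D$-eigenvalues $\pm3$, and $\langle P_+,P_-\rangle=\lambda$.

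The three terms of $t=T(P_+,P_+)+2T(P_+,P_-)+T(P_-,P_-)$ have degrees $6,0,-6$. Since $t$ has degree zero, the outer terms vanish and $T(P_+,P_-)=\frac\lambda2D$.

Let $w$ lie in the symplectic complement $W$ of $P_\pm$, which is $D$-invariant. Eq. (2.2) gives

$$
T(P_\pm,w)P_\mp=\tfrac\lambda2(D\mp1)w .\tag{A.1}
$$

Commuting $T(P_+,w)$ with $T(P_-,P_-)=0$ gives $T(P_-,(D-1)w)=0$. Applying this to $P_+$ gives $(D+1)(D-1)w=0$. Hence $W=W_1\oplus W_{-1}$ and $T(P_-,W_{-1})=0$. In the same way $T(P_+,W_1)=0$.

All degrees in $\mathfrak g$ are even, being differences of odd numbers. If $Y$ has degree $k>0$, then $YP_+=0$, and commuting $Y$ with $T(P_+,P_-)$ gives

$$
-\tfrac{k\lambda}{2}Y=T(P_+,YP_-).
$$

The right side vanishes for $k=4,6$. For $k=2$ this equation and (A.1) give (2.9). Negative degrees are analogous.

Finally, (2.3) gives $(\mathbb Ct)_{MN}=6K_{MN}+\mathcal Q_M\mathcal Q_N$. Substituting in (1.1),

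$$
S_+x=-\epsilon\,\hat t\,x-\frac2s\big(\langle\tilde{\mathcal Q},x\rangle\tilde{\mathcal Q}+\epsilon\langle\mathcal Q,x\rangle\mathcal Q\big).
$$

Using $\langle\tilde{\mathcal Q},\mathcal Q\rangle=2s$, we find $S_+=-\epsilon\hat t$ on $W$ and $S_+=\epsilon\hat t/3$ on $P_\pm$. This is (2.10).

## Appendix B. Reduction to the $STU$ Model

Let $I_4<0$ and work in the frame of $\mathcal M_*$. Then $D$ is symmetric, $|P_\pm|^2=se^{\pm u}$, and $X=x+x^T$ with $x\in\mathfrak g^{(2)}$.

The product $\frac12[[x,y^T],z]$ makes $\mathfrak g^{(2)}$ a positive real Jordan triple system. The spectral theorem for such systems [19] states that $x=\sum_a\rho_aE_a$ with real $\rho_a$ and $E_a\in\mathfrak g^{(2)}$, where

$$
E_a,\qquad F_a=E_a^T,\qquad D_a=[E_a,F_a]
$$

are mutually commuting $\mathfrak{sl}_2$-triples.

We extend this family to a maximal one by adding terms with $\rho_a=0$. Then no nonzero element of $\mathfrak g^{(2)}$ commutes with all the triples, since its own spectral decomposition would enlarge the family. The element $z=D-\sum_aD_a$ commutes with all of them. Let $\mathfrak g'$ be the span of $z$ and the triples.

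**Weights.** The vector $P_+$ is a highest weight vector, so $D_aP_+=k_aP_+$ with integer $k_a$. By (2.9), $F_aP_+\ne0$, so $k_a\geq1$. The nonzero vector $y=\prod_aF_a^{k_a}P_+$ has degree $3-2\sum_ak_a\geq-3$. Hence $k_0:=3-\sum_ak_a\geq0$.

From (2.1), (2.8) and $B(z,D_a)=B(D_b,D_a)=0$ for $b\neq a$, we get

$$
B(D_a,D_a)=2k_a,\qquad B(z,z)=2k_0 .\tag{B.1}
$$

In particular $z=0$ when $k_0=0$.

The case $k_0=1$ cannot occur. Indeed, we would then have $y\in W_{-1}$, so $T(P_+,y)$ would be a nonzero element of $\mathfrak g^{(2)}$. It has weight zero under each $D_a$ and commutes with each $E_a$. It would therefore commute with all the triples, contradicting maximality.

**Consistency of the truncation.** Let $V_\pm$ be the irreducible $\mathfrak g'$-modules generated by $P_\pm$, and put $V'=V_++V_-$. This space is invariant under $\mathbb C$, by (3.2). The module $V_+\otimes V_-$ is generated by the product $P_+\otimes P_-$ of highest and lowest weight vectors. So (2.8) gives $T(V_+,V_-)\subset\mathfrak g'$.

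If $k_0=0$, then $V_+=V_-$. If $k_0\geq2$, then $V_\pm$ is a singlet or a doublet, and $T(P_\pm,P_\pm)=0$ implies $T(V_\pm,V_\pm)=0$ by covariance. In all cases $T(V',V')\subset\mathfrak g'$.

Thus the right side of (2.5) is tangent to the totally geodesic submanifold generated by $\mathfrak g'$. Solutions of the restricted Lagrangian therefore solve the full equations.

**Embedding.** Map the $a$-th triple diagonally into $k_a$ factors of $\mathfrak{sl}_2^{\,3}$, and map $z$ to the sum of $\sigma_3$ over the remaining $k_0$ factors. By (B.1) this preserves $B$. The module $V'$ maps isometrically into $(\mathbf 2,\mathbf 2,\mathbf 2)$, with

$$
P_+\mapsto\sqrt s\,e^{u/2}e_{+++},\qquad P_-\mapsto\sqrt s\,e^{-u/2}e_{---}.
$$

For $k_0=0$ the second sign may come out wrong. It is corrected by reversing the signs of $E_a,F_a,\rho_a$ for one $a$ with odd $k_a$.

The restricted Lagrangians of the two theories now coincide. This gives (3.8), with each $\rho_a$ repeated $k_a$ times and $0$ repeated $k_0$ times.

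The solution (3.11) stays in the image of this embedding. If $\rho_j=\rho_k$, then $L_j=L_k$ and $m_j=m_k$. If $\rho_2=\rho_3=0$, then also $L_0=L_1$, so $m_2=m_3$ is diagonal in the basis $e_\pm$.

## Appendix C. The Radial Flows

### C.1 With $I_4>0$

This is a covariant form of the harmonic solution of [8]. Let $\mathcal A$ be an involution preserving $\mathbb C$, $\mathfrak g$, $B$ and $\mathcal Q$. Suppose that

$$
\mathcal A\mathcal H_0=\mathcal H_0,\qquad\langle\mathcal H_0,\mathcal Q\rangle=0,\qquad I_4(\mathcal H_0)=1,\qquad M_+(\mathcal H_0)\mathcal A=\mathcal M_\infty .\tag{C.1}
$$

**Equations of motion.** We show that $e^{-4U}=I_4(\mathcal H)$ and $\mathcal M=M_+(\mathcal H)\mathcal A$ solve (2.5) as long as $I_4(\mathcal H)>0$. In this step, $s$, $\lambda$, $P_\pm$, $S_+$ and $\mathfrak g^-$ refer to $\mathcal H=\mathcal H_0-\tau\mathcal Q$.

Since $\langle\mathcal H,\mathcal Q\rangle=0$, Eq. (2.9) gives a unique decomposition $\mathcal Q=(a+Y)\mathcal H$, with $a$ real and $Y=Y_++Y_-\in\mathfrak g^-$. By uniqueness, $Y$ commutes with $\mathcal A$. Covariance gives $\dot U=a$ and $\dot{\mathcal M}=Y^T\mathcal M+\mathcal MY$. So $\mathcal M$ stays in $G/H$, and $\mathcal J=2Y$.

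Differentiating $S_+Y+YS_+=0$ shows that $\dot Y\in\mathfrak g^-$. Also $T(\mathcal Q,S_+\mathcal Q)\in\mathfrak g^-$, and $\mathcal S\mathcal Q=S_+\mathcal Q$. Differentiating the decomposition of $\mathcal Q$ gives $(\dot a+\dot Y)\mathcal H=(a+Y)^2\mathcal H$. Hence (2.5) is equivalent to

$$
\big(V_{BH}+T(\mathcal Q,S_+\mathcal Q)\big)\mathcal H=s\,(a+Y)^2\mathcal H .\tag{C.2}
$$

Put $\mathcal Q_\pm=aP_\pm+Y_\pm P_\mp$, so that $S_+\mathcal Q_\pm=\pm i\mathcal Q_\pm$. Eqs. (2.2) and (2.9) give

$$
T(\mathcal Q_\pm,\mathcal Q_\pm)\mathcal H=\mp\lambda\,(2aY_\pm+Y_\pm^2)P_\mp .
$$

Moreover $Y_\pm Y_\mp P_\pm=cP_\pm$, where $c=\lambda^{-1}\langle Y_+P_-,Y_-P_+\rangle=B(Y_+,Y_-)$. Therefore

$$
T(\mathcal Q,S_+\mathcal Q)\mathcal H=s\sum_\pm(2aY_\pm+Y_\pm^2)P_\mp,\qquad V_{BH}=-i\langle\mathcal Q_+,\mathcal Q_-\rangle=s(a^2+c).
$$

These two expressions prove (C.2). The second is also the constraint, and it implies that $e^{-U}$ is concave in $\tau$.

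**Initial data and regularity.** From now on $s$ and $\hat t$ refer to $\mathcal Q$ again. For the asymptotic value $\mathcal M_*e^{\xi X}$, with $0\le\xi\le1$, take

$$
\mathcal A=\mathcal A_*,\qquad\mathcal H_0=s^{-1/2}e^{-\xi X/2}e^{\alpha\hat t}\mathcal Q .
$$

Changing $\alpha$ rotates $\mathcal H_0$ in the plane spanned by $\mathcal H_0$ and its Freudenthal dual. We can thus arrange $\langle\mathcal H_0,\mathcal Q\rangle=0$ with $a(0)\geq0$, and then (C.1) holds. The value $a(0)$ is continuous in $\xi$, and so is $\mathcal H_0$ wherever $a(0)>0$.

Call $\xi$ good if $I_4(\mathcal H)>0$ for all $\tau\le0$. The value $\xi=0$ is good. For good $\xi$, concavity and the asymptotic behaviour $e^{-U}\sim-\sqrt s\,\tau$ give

$$
a(0)\geq\sqrt s,\qquad e^{-U}\geq1-\sqrt s\,\tau .
$$

These bounds show that the good values form a closed set. They also form an open set, because goodness means that $I_4$ is positive on the compact segment from $\mathcal H_0$ to $\mathcal Q$. Hence $\xi=1$ is good. The solution is extremal and tends to $M_+(\mathcal Q)\mathcal A_*=\mathcal M_*$.

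### C.2 With $I_4<0$

Write $m_i=\begin{pmatrix}a_i&c_i\\c_i&b_i\end{pmatrix}$ along the flow. For the charge (3.10), $V_{BH}=\operatorname{tr}(\Gamma_1m_1)$ with

$$
\Gamma_1=\frac s4\begin{pmatrix}a_2a_3+b_2b_3+2c_2c_3&(a_2+b_2)c_3+(a_3+b_3)c_2\\ (a_2+b_2)c_3+(a_3+b_3)c_2&a_2b_3+b_2a_3+2c_2c_3\end{pmatrix},
$$

and cyclically for $\Gamma_2,\Gamma_3$. The equations of motion are $\ddot U=e^{2U}V_{BH}$ and

$$
\frac{d}{d\tau}\big(m_i^{-1}\dot m_i\big)=4e^{2U}\big(\Gamma_im_i-\tfrac12V_{BH}\big).
$$

In terms of $n_i=e^{-2U}m_i$, they combine into

$$
\ddot n_i-\dot n_in_i^{-1}\dot n_i=-4\operatorname{adj}\Gamma_i ,
$$

where $\operatorname{adj}$ is the adjugate. For the solution (3.11) and $i=1$, both sides equal

$$
-s\,e^{4U}\begin{pmatrix}L_0L_1(L_2^2+L_3^2)+2\mu^2&-\mu(L_0+L_1)(L_2+L_3)\\-\mu(L_0+L_1)(L_2+L_3)&L_2L_3(L_0^2+L_1^2)+2\mu^2\end{pmatrix}.
$$

The cases $i=2,3$ follow by permutation.

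## References

[1] S. Ferrara, A. Marrani, E. Orazi, M. Trigiante, *Dualities Near the Horizon*, arXiv:1305.2057.

[2] S. Ferrara, R. Kallosh, A. Strominger, hep-th/9508072; S. Ferrara, G. W. Gibbons, R. Kallosh, hep-th/9702103.

[3] S. Ferrara, A. Marrani, *On the Moduli Space of non-BPS Attractors for N=2 Symmetric Manifolds*, arXiv:0706.1667.

[4] L. Andrianopoli, R. D'Auria, S. Ferrara, M. Trigiante, *Fake Superpotential for Large and Small Extremal Black Holes*, arXiv:1002.4340.

[5] A. Marrani, *Freudenthal Duality in Gravity: from Groups of Type E7 to Pre-Homogeneous Spaces*, arXiv:1509.01031.

[6] L. Borsten, D. Dahanayake, M. J. Duff, W. Rubens, arXiv:0903.5517; S. Ferrara, A. Marrani, A. Yeranyan, arXiv:1102.4857.

[7] L. Andrianopoli, R. D'Auria, S. Ferrara, P. Fré, M. Trigiante, *E7(7) Duality, BPS Black-Hole Evolution and Fixed Scalars*, hep-th/9707087.

[8] K. Behrndt, D. Lüst, W. A. Sabra, *Stationary solutions of N=2 supergravity*, hep-th/9705169.

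[9] G. Lopes Cardoso, A. Ceresole, G. Dall'Agata, J. M. Oberreuter, J. Perz, arXiv:0706.3373; K. Hotta, T. Kubota, arXiv:0707.4554.

[10] E. G. Gimon, F. Larsen, J. Simón, *Black Holes in Supergravity: the non-BPS Branch*, arXiv:0710.4967.

[11] G. Bossard, Y. Michel, B. Pioline, *Extremal black holes, nilpotent orbits and the true fake superpotential*, arXiv:0908.1742.

[12] G. Bossard, S. Katmadas, *Duality covariant non-BPS first order systems*, arXiv:1205.5461.

[13] E. G. Gimon, F. Larsen, J. Simón, *Constituent Model of Extremal non-BPS Black Holes*, arXiv:0903.0719.

[14] P. Breitenlohner, D. Maison, G. W. Gibbons, Commun. Math. Phys. 120 (1988) 295.

[15] M. J. Slupinski, R. J. Stanton, *The geometry of special symplectic representations*, arXiv:1210.4738.

[16] P. T. Chruściel, J. Lopes Costa, M. Heusler, *Stationary Black Holes: Uniqueness and Beyond*, arXiv:1205.6112, Sect. 8.4.2.

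[17] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press (1978), Ch. IX, §7.

[18] R. Bhatia, *Positive Definite Matrices*, Princeton University Press (2007).

[19] O. Loos, *Bounded Symmetric Domains and Jordan Pairs*, University of California, Irvine (1977), §3.
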